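\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\HH}{\mathrm H}
\newcommand*{\KK}{\mathrm K}
\newcommand*{\FF}{\mathrm F}
\newcommand*{\BB}{\mathrm B}
\newcommand*{\A}{\mathbb A}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\Fp}{\mathbb F_p}
\newcommand*{\cA}{\mathcal A}
\newcommand*{\cB}{\mathcal B}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\cN}{\mathcal N}
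\newcommand*{\cQ}{\mathcal Q}
\newcommand*{\cZ}{\mathcal Z}
\newcommand*{\pt}{\mathrm{pt}}
\newcommand*{\real}[1]{\lvert#1\rvert}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\td}{td}

\begin{document}
\title[Uniqueness of bivariant characteristic classes]{Uniqueness of bivariant characteristic classes via Thom modification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two uniqueness questions of Fulton and MacPherson in the quasi-projective setting over the complex numbers. Their bivariant Riemann--Roch transformation is the only Grothendieck transformation that gives the Todd class of smooth varieties. There is at most one Grothendieck transformation from bivariant constructible functions to integral bivariant homology that gives the total Chern class of smooth varieties. Earlier results required the target of the morphism to be a homology manifold. We allow arbitrary singularities.

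The proofs resemble in outline the method by which Emerson and Meyer compare topological and analytic bivariant K-theory. Thom modification and a duality construction reduce both problems to ordinary cohomology classes. For constructible functions, these classes turn out to be cohomology operations, because any family of functions on affine space deforms to a sum of Thom modifications of families of zero-cycles.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A singular variety has characteristic classes although it has no tangent bundle. MacPherson's Chern class~\cite{Mac} and the Todd class of Baum, Fulton and MacPherson~\cite{BFM} are natural transformations to homology, defined on constructible functions and on coherent sheaves, respectively. By resolution of singularities, each is determined by its values on smooth varieties. This is how one recognises that different constructions yield the same class. The aim of this article is to prove such a uniqueness statement for the bivariant versions of both classes.

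In 1981, William Fulton and Robert MacPherson~\cite{FM} introduced bivariant theories, which attach groups to morphisms \(X\to Y\). The structure-preserving maps between them are called Grothendieck transformations. Fulton and MacPherson extended the Todd class to a Grothendieck transformation
\begin{equation}
\label{eq:RR}
\tau\colon \KK(X\to Y)\to \HH(X\to Y)\otimes\Q
\end{equation}
from relatively perfect complexes to bivariant homology. They conjectured that the Chern class extends to a Grothendieck transformation
\begin{equation}
\label{eq:Chern}
\gamma\colon \FF(X\to Y)\to \HH(X\to Y),
\end{equation}
where \(\FF(X\to Y)\) consists of the constructible functions on~\(X\) that satisfy a local Euler condition. They also asked whether such transformations are unique (see \cite[\S10]{FM} and~\cite{BSY}).

Jean-Paul Brasselet~\cite{Br} constructed~\eqref{eq:Chern} for cellular morphisms. Claude Sabbah~\cite{Sa2} gave another construction, and Jianyi Zhou~\cite{Zh} compared the two over a smooth curve. Shoji Yokura~\cite{Yo} proved uniqueness for smooth~\(Y\). The strongest result we know is due to Brasselet, Sch\"urmann and Yokura~\cite{BSY}: both transformations are unique if~\(Y\) is an oriented homology manifold for the coefficients in question. For general~\(Y\), uniqueness has been obtained after changing the problem, by shrinking the source theory~\cite{BSY} or by using an operational target theory~\cite{EY}.

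The trouble with a singular target~\(Y\) is that the available ways to simplify a bivariant class lose information. We may multiply by the fundamental class of~\(Y\), or pull back to a resolution of~\(Y\). If \(X=Y\) is a nodal cubic curve, then both operations kill \(\HH^1(Y)\cong\Z\). A simplicial resolution would see this group. But a Grothendieck transformation only provides cohomology classes, and no cochains that could be glued.

Our main result is that \emph{both transformations are unique for all morphisms of quasi-projective varieties}. More precisely, \eqref{eq:RR} is the only Grothendieck transformation with \(\tau(\mathcal O_M)=\td(TM)\cap[M]\) for all smooth~\(M\) (Theorem~\ref{the:RR}). And two Grothendieck transformations~\eqref{eq:Chern} with \(\gamma(1_M)=c(TM)\cap[M]\) for all smooth~\(M\) are equal, with integer coefficients (Theorem~\ref{the:Chern}). The normalisation is only imposed on the maps \(M\to\pt\).

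The method resembles in outline the work of Heath Emerson and Ralf Meyer~\cite{EM} on bivariant K-theory. They give up the properness of their cycles and keep track of supports instead. This lets them replace the underlying space of a cycle by the total space of a vector bundle, an operation they call \emph{Thom modification}. It puts any cycle into a special form inside a trivial vector bundle over the target. A duality isomorphism then turns a bivariant group into a cohomology group with supports, where the theories to be compared visibly agree.

We borrow their terminology for loosely analogous algebraic steps. Thom modification along an affine bundle reduces us to an affine~\(Y\) and a closed subscheme~\(X\) of \(W=Y\times\A^n\). Then \(\HH(X\to Y)\) is the cohomology of~\(W\) with support in~\(X\). After one more modification, the complement of~\(X\) may be replaced by a \emph{closed} subscheme, and we may form the double of~\(W\) along it. Cohomology with support in~\(X\) embeds into the cohomology of this double. For perfect complexes, that finishes the proof, since vector bundles on an affine scheme come from Grassmannians.

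For constructible functions, the duality map sends a function to the family of its translates. This leaves us with natural cohomology classes for families of functions on~\(\A^n\). There is no obvious smooth parameter space for such families. We show instead that they have a classifying space, and that it is
\[
\prod_{m=0}^n K(\Z,2m).
\]
The factors correspond to Thom modifications of zero-cycles (Theorem~\ref{the:special}). The proof uses the singular complex of a presheaf due to Friedlander and Walker~\cite{FW}, stable reduction for curves, and Lawson's suspension theorem~\cite{La}. A bivariant Chern class thus yields a multiplicative operation in integral cohomology. The structure of the dual Steenrod algebra forces this operation to be the identity.

We do not prove a new existence theorem. The transformation~\eqref{eq:RR} exists in the generality in which we prove it to be unique. Theorem~\ref{the:Chern} concerns transformations that are defined for all morphisms, as in the conjecture of Fulton and MacPherson. We comment on Brasselet's cellularity hypothesis in~\S\ref{sec:outlook}.

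\section{Bivariant cycles}
\label{sec:cycles}

We begin by recalling the three bivariant theories. Then we study families of constructible functions on affine space. We allow them to be parametrised by polyhedra and show that they may be deformed into a special form. Only \S\ref{sec:theories} is needed for the Riemann--Roch transformation.

All schemes are quasi-projective over~\(\CC\). A \emph{variety} is a reduced scheme, possibly reducible. When we work with varieties, fibre products carry the reduced structure. An \emph{alteration} is a projective, surjective, generically finite morphism between irreducible varieties. We use the same letter for a scheme and its space of complex points. This space has the homotopy type of a polyhedron; all polyhedra are compact. We write \(\HH^*\) for the direct sum of the singular cohomology groups and put \(\HH^*_X(W)\defeq\HH^*(W,W\setminus X)\).

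An \emph{affine bundle} is a Zariski locally trivial bundle of affine spaces. The smooth affine variety~\(J\) of idempotent matrices of rank one is an affine bundle over~\(\PP^N\). Any scheme~\(X\) has an affine morphism to some~\(\PP^N\). Then \(X\times_{\PP^N}J\) is an affine scheme and an affine bundle over~\(X\). We call it a \emph{Jouanolou bundle} (see~\cite{Jo}).

\subsection{The three bivariant theories}
\label{sec:theories}

A bivariant theory~\(\BB\) assigns an Abelian group \(\BB(X\to Y)\) to each morphism. It has products
\[
\bullet\colon\BB(X\to Y)\times\BB(Y\to Z)\to\BB(X\to Z),
\]
push-forward maps \(h_*\colon\BB(X\to Y)\to\BB(X'\to Y)\) for proper morphisms \(h\colon X\to X'\) over~\(Y\), and pull-back maps \(\BB(X\to Y)\to\BB(X\times_YY'\to Y')\) for a class of fibre squares called \emph{independent}. A \emph{Grothendieck transformation} is a family of group homomorphisms that preserves these three operations. We refer to~\cite{FM} for the axioms and for the facts recalled in this subsection.

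Bivariant homology~\(\HH\), with integral or rational coefficients, has the following properties. All fibre squares are independent for it.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} If \(X\subseteq W\) is closed, then \(\HH(X\to W)=\HH^*_X(W)\). On these groups, pull-back is the usual one, and push-forward enlarges the support.
\item\label{H2} A smooth morphism \(g\colon W\to Y\) has an orientation \([g]\in\HH(W\to Y)\). Orientations are compatible with composition and base change, and \([g]\bullet x=g^*(x)\bullet[g]\) for \(x\in\HH^*(Y)\). For any \(X\to W\), the map \(b\mapsto b\bullet[g]\) is an isomorphism \(\HH(X\to W)\cong\HH(X\to Y)\).
\item\label{H3} If \(g\colon\tilde X\to X\) is an affine bundle, then \(b\mapsto[g]\bullet b\) is an isomorphism \(\HH(X\to Y)\cong\HH(\tilde X\to Y)\). Pull-back along an affine bundle \(\tilde Y\to Y\) is an isomorphism as well.
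\end{enumerate}

The group \(\KK(X\to Y)\) is the Grothendieck group of relatively perfect complexes on~\(X\). The independent squares are the Tor-independent fibre squares. A smooth morphism \(g\colon W\to Y\) has the class \(\theta_g\defeq[\mathcal O_W]\). If \(X\subseteq W\) is a closed subscheme, then a complex on~\(X\) is perfect relative to~\(Y\) if and only if its direct image on~\(W\) is perfect. Thus
\begin{equation}
\label{eq:K_duality}
\KK(X\to W)\xrightarrow{\cong}\KK(X\to Y),\qquad b\mapsto b\bullet\theta_g.
\end{equation}
The groups \(\KK(X\to X)\) and \(\KK(X\to\pt)\) are the Grothendieck groups of vector bundles and of coherent sheaves on~\(X\).

For a constructible function~\(\alpha\), we write \(\int_A\alpha\defeq\sum_m m\,\chi_c\bigl(A\cap\alpha^{-1}(m)\bigr)\).

\begin{definition}
\label{def:Euler}
Let \(f\colon X\to Y\) be a morphism of varieties. A constructible function \(\alpha\colon X\to\Z\) satisfies the \emph{local Euler condition} if, for each \(x\in X\),
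\[
\alpha(x)=\int_{B_\varepsilon(x)\cap f^{-1}(y)}\alpha
\]
for all sufficiently small \(\varepsilon>0\) and all~\(y\) sufficiently close to~\(f(x)\), depending on~\(\varepsilon\). Here \(B_\varepsilon(x)\) is an open ball in a local embedding of~\(X\) into some~\(\CC^N\). The group of these functions is \(\FF(X\to Y)\).
\end{definition}

These groups form a bivariant theory in which all fibre squares are independent (see \cite{FM,Br,EY}). The product is \(\alpha\bullet\beta=\alpha\cdot(\beta\circ f)\), push-forward is integration over the fibres, and pull-back is pull-back of functions. A smooth morphism \(g\colon W\to Y\) has the class \(\theta_g\defeq1_W\). In both \(\KK\) and~\(\FF\), we write~\(\theta_M\) for the class of a smooth morphism \(M\to\pt\).

\begin{remark}
\label{rem:local}
Definition~\ref{def:Euler} has three immediate consequences. The condition is local on~\(X\). If \(f\) factors through an open subset \(Y'\subseteq Y\), then \(\FF(X\to Y')=\FF(X\to Y)\). And if \(Y\) is a union of two closed subvarieties, then the condition holds if and only if it holds over each of them.
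\end{remark}

\begin{example}
\label{exa:nodal}
Let \(C\to S\) be a flat family of nodal curves. Let~\(\nu\) be \(0\) at the nodes of the fibres and~\(1\) elsewhere. In a small ball around a node, a nearby fibre with its nodes removed is an annulus or a pair of punctured discs. Both have Euler characteristic~\(0\). Hence \(\nu\in\FF(C\to S)\).
\end{example}

\begin{definition}
\label{def:normalised}
A Grothendieck transformation \(\KK\to\HH\otimes\Q\) is \emph{normalised} if it maps \(\theta_M\) to \(\td(TM)\cap[M]\) for each smooth variety~\(M\). A Grothendieck transformation \(\FF\to\HH\) is \emph{normalised} if it maps \(\theta_M\) to \(c(TM)\cap[M]\) for each smooth variety~\(M\).
\end{definition}

\begin{definition}
\label{def:Thom}
Let \(\BB\) be \(\KK\) or~\(\FF\). The \emph{Thom modification} of \(a\in\BB(X\to Y)\) along an affine bundle \(g\colon\tilde X\to X\) is \(\theta_g\bullet a\in\BB(\tilde X\to Y)\).
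\end{definition}

\subsection{Families of constructible functions}
\label{sec:families}

We abbreviate
\[
\cF^n(Y)\defeq\FF(Y\times\A^n\to Y)
\]
and view \(\alpha\in\cF^n(Y)\) as a family of functions~\(\alpha_y\) on~\(\A^n\). Pull-back and product combine to an exterior product
\[
\boxtimes\colon\cF^n(Y)\times\cF^{n'}(Y)\to\cF^{n+n'}(Y),\qquad
(\alpha\boxtimes\beta)_y(x,x')=\alpha_y(x)\beta_y(x').
\]
The Thom modification of~\(\alpha\) along the trivial bundle of rank~\(k\) is \(\alpha\boxtimes1_{\A^k}\).

Let \(\cF^n_k(Y)\subseteq\cF^n(Y)\) consist of those~\(\alpha\) for which the support of each~\(\alpha_y\) has dimension at most~\(k\). Such a function~\(\alpha_y\) has a \emph{leading cycle} \([\alpha_y]_k\). This is the \(k\)-cycle on~\(\A^n\) in which the coefficient of an irreducible subvariety is the generic value of~\(\alpha_y\) on it. We need to know how leading cycles vary with~\(y\).

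Let \(\Chow_k(\PP^n)\) be the monoid of effective \(k\)-cycles on~\(\PP^n\). It is a disjoint union of projective varieties, one for each degree. Addition, linear inclusions and the formation of cones are morphisms. Let~\(Y\) be irreducible. Call a cycle on \(Y\times\PP^n\) \emph{horizontal} if all its components dominate~\(Y\) with relative dimension~\(k\). Taking general fibres identifies effective horizontal cycles with rational maps from~\(Y\) to \(\Chow_k(\PP^n)\). Such a rational map becomes a morphism on the closure of its graph, which is an alteration of~\(Y\). If~\(Y\) is a smooth curve, then its value at each point is computed from the scheme-theoretic fibres (see \cite[I.3]{Kol}).

The next lemma is the top-dimensional part of Verdier's specialisation theory~\cite{Ve}.

\begin{lemma}
\label{lem:specialise}
Let \(Y\) be irreducible, let \(\alpha\in\cF^n(Y)\), and let \(c^\pm\colon Y\to\Chow_k(\PP^n)\) be morphisms. Assume that the support of~\(\alpha_y\) has dimension at most~\(k\) and
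\[
[\alpha_y]_k=\bigl(c^+(y)-c^-(y)\bigr)\big|_{\A^n}
\]
for all~\(y\) in a dense open subset. Then both statements hold for all \(y\in Y\).
\end{lemma}

\begin{proof}
Each point of~\(Y\) lies in the image of a smooth irreducible curve that meets the given open subset. So we may assume that~\(Y\) is a smooth curve. Fix a point \(0\in Y\) and a local coordinate~\(t\) there. Over a dense open subset of~\(Y\), we have \(\alpha=\sum m_i1_{S_i}\) with irreducible closed subvarieties \(S_i\subseteq Y\times\A^n\) that dominate~\(Y\) and have dimension at most \(k+1\). The terms of dimension \(k+1\) form the restriction to \(Y\times\A^n\) of the horizontal cycle of \(c^+-c^-\). The local Euler condition gives
\[
\alpha_0(x)=\sum m_i\,\chi_c\bigl(B_\varepsilon(x)\cap S_{i,t}\bigr)
\qquad\text{for }0<|t|\ll\varepsilon\ll1.
\]
Thus~\(\alpha_0\) vanishes outside \(\bigcup S_{i,0}\), which has dimension at most~\(k\). Let~\(x\) be a general point of a \(k\)-dimensional component~\(V\) of this set. Then \(x\) lies on no~\(S_i\) of dimension at most~\(k\). It remains to show, for \(S=S_i\) of dimension \(k+1\), that \(\chi_c(B_\varepsilon(x)\cap S_t)\) is the multiplicity of~\(V\) in the fibre~\(S_0\).

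Since~\(x\) is general, the normalisation \(\tilde S\to S\) is an isomorphism over \(S\setminus S_0\) near~\(x\). Moreover, \(\tilde S\) is smooth at each point~\(\tilde x\) above~\(x\), and there \(t=z^{e(\tilde x)}\) for an analytic coordinate function~\(z\). Hence \(B_\varepsilon(x)\cap S_t\) is a disjoint union of \(\sum e(\tilde x)\) open balls of even dimension. This sum is also the multiplicity of~\(V\), because the divisor of~\(t\) on~\(S\) is the push-forward of its divisor on~\(\tilde S\).
\end{proof}

Conversely, any function may be corrected on special fibres so that it satisfies the local Euler condition, provided we alter the base. This is a version of Sabbah's theorem on nearby cycles over a general base~\cite{Sa1}. We derive it from stable reduction in the following form (see~\cite{dJ}). Let \(X\to S\) be a dominant projective morphism of irreducible varieties of relative dimension one. Then there are an alteration \(S'\to S\), a flat projective family of nodal curves \(C\to S'\) with smooth generic fibre, and an alteration \(C\to X\) over~\(S\).

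\begin{lemma}
\label{lem:extend}
Let \(Y\) be irreducible and let \(\alpha\colon Y\times\A^n\to\Z\) be constructible. There are an alteration \(Y'\to Y\) and \(\alpha'\in\cF^n(Y')\) that agrees with the pull-back of~\(\alpha\) over a dense open subset of~\(Y'\).
\end{lemma}

\begin{proof}
Let \(X\to Y\) be any projective morphism. Call a constructible function \(\alpha\colon X\to\Q\) \emph{extendable} if there are an alteration \(Y'\to Y\) and an element of \(\FF(X\times_YY'\to Y')\otimes\Q\) that agrees with~\(\alpha\) over a dense open subset of~\(Y'\). Two alterations are dominated by a third, so the extendable functions form a vector space. Push-forwards of extendable functions are extendable. So are functions that vanish over a dense open subset of~\(Y\).

We show by induction on~\(d\) that~\(\alpha\) is extendable if the generic fibre of its support has dimension at most~\(d\). It suffices to treat~\(1_X\) for \(X\) irreducible and dominant of relative dimension~\(d\).

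Let \(d=0\). Choose an alteration~\(Y'\) whose function field is a normal closure of \(\CC(X)\) over \(\CC(Y)\). The embeddings of \(\CC(X)\) into this field give rational sections of \(X\times_YY'\to Y'\). After a further alteration, they are morphisms. The characteristic function of a section is a push-forward of \(1\in\FF(Y'\to Y')\). The sum of these functions is~\(1\) over a dense open subset of~\(Y'\), as required.

Let \(d\ge1\). It is enough to find an alteration \(h\colon C\to X\) and an extendable function~\(\nu\) on~\(C\) with generic value~\(1\), because then the induction hypothesis applies to \(h_*\nu-\deg(h)1_X\). Replacing~\(X\) by the closure of a graph, we get a dominant morphism \(X\to S\defeq Y\times\PP^{d-1}\) over~\(Y\). Take \(C\to S'\) from stable reduction and \(\nu\in\FF(C\to S')\) from Example~\ref{exa:nodal}. By induction, \(1_{S'}\) is extendable, say by \(\beta\in\FF(S'\times_YY'\to Y')\otimes\Q\). The product of the pull-back of~\(\nu\) with~\(\beta\) shows that~\(\nu\) is extendable. This completes the induction.

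Now extend the given function~\(\alpha\) by zero to \(Y\times\PP^n\), apply the above, and restrict to \(Y'\times\A^n\). We get a rational-valued function~\(\alpha'\) that satisfies the local Euler condition. This condition expresses each value of~\(\alpha'\) as an integral over part of a general fibre. Hence~\(\alpha'\) is integer-valued.
\end{proof}

\subsection{Families over polyhedra}
\label{sec:polyhedra}

In the following, a \emph{presheaf} is a contravariant functor from affine varieties to Abelian groups. The following construction is due to Friedlander and Walker~\cite{FW}.

\begin{definition}
\label{def:realisation}
For a presheaf~\(\cQ\) and a polyhedron~\(P\), let
\[
\cQ(P)\defeq\varinjlim\cQ(\Spec A),
\]
where~\(A\) runs through the finitely generated unital subalgebras of the algebra \(C(P)\) of continuous functions \(P\to\CC\). The \emph{realisation} \(\real{\cQ}\) is the simplicial Abelian group \(m\mapsto\cQ(\Delta^m)\). A map of presheaves is an \emph{equivalence} if its realisation is a weak homotopy equivalence.
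\end{definition}

An element of \(\cQ(P)\) is thus represented by a continuous map from~\(P\) to an affine variety~\(Y\) and an element of \(\cQ(Y)\). Two elements are \emph{homotopic} if they are the two ends of an element of \(\cQ(P\times[0,1])\). We write \(\cQ[P]\) for the group of homotopy classes. The colimit is filtered, so realisation is exact and commutes with direct sums.

\begin{example}
\label{exa:realise}
Let \(\Z Y\) be the presheaf \(T\mapsto\Z[\Hom(T,Y)]\) for an affine variety~\(Y\). Then \(\real{\Z Y}\) is the group of singular chains on~\(Y\).

If \(Y\) is projective, then \(\varinjlim\Hom(\Spec A,Y)\), taken over \(A\subseteq C(\Delta^m)\), is still the set of singular \(m\)-simplices in~\(Y\). Indeed, any singular simplex lifts to a Jouanolou bundle, and \(\Delta^m\) has Zariski dense image in \(\Spec A\). Let \(\cZ_k(\PP^n)\) be the presheaf that maps~\(T\) to the group completion of \(\Hom(T,\Chow_k(\PP^n))\). It follows that \(\real{\cZ_k(\PP^n)}\) is the degreewise group completion of the singular complex of \(\Chow_k(\PP^n)\). This is a standard model for Lawson's space of \(k\)-cycles on~\(\PP^n\) (see \cite[Appendix~Q]{FMa} and~\cite{FG}).
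\end{example}

A \emph{cover} of an affine variety~\(Y\) is a morphism \(U\to Y'\to Y\), where \(Y'\to Y\) is projective and surjective and~\(U\) is the disjoint union of a finite affine open covering of~\(Y'\). Covers are stable under base change and under fibre products over~\(Y\). A presheaf is \emph{locally zero} if each of its sections vanishes on some cover. The next lemma is a form of a descent theorem in~\cite{FW}.

\begin{lemma}
\label{lem:descent}
A map of presheaves whose kernel and cokernel are locally zero is an equivalence.
\end{lemma}

\begin{proof}
By exactness, it suffices to show \(\pi_*\real{\cA}=0\) if~\(\cA\) is locally zero. For a cover \(U\to Y\), let \(\cN_U\) be the cokernel of \(\Z U\to\Z Y\). It is locally zero, and the sequence
\[
\dotsb\to\Z(U\times_YU)\to\Z U\to\Z Y\to\cN_U\to0
\]
is exact. Hence \(\pi_*\real{\cN_U}\) is the homology of~\(Y\) relative to the \v Cech nerve of \(U\to Y\). These groups are finitely generated. The corresponding cohomology groups vanish, because proper surjections, open coverings and their composites satisfy cohomological descent \cite[\S5.3]{De}. Thus \(\pi_*\real{\cN_U}=0\).

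A locally zero presheaf~\(\cA\) is a quotient of a direct sum of presheaves of the form~\(\cN_U\). The kernel~\(\cA'\) is again locally zero. We get \(\pi_0\real{\cA}=0\) and \(\pi_j\real{\cA}\cong\pi_{j-1}\real{\cA'}\). The assertion follows by induction on~\(j\).
\end{proof}

We say that~\(\cQ\) has \emph{closed gluing} if \(\cQ(\emptyset)=0\) and
\[
\cQ(Y_1\cup Y_2)=\cQ(Y_1)\times_{\cQ(Y_1\cap Y_2)}\cQ(Y_2)
\]
for closed subvarieties \(Y_1,Y_2\) of an affine variety. The presheaves \(\cF^n\) and~\(\cF^n_k\) have closed gluing by Remark~\ref{rem:local}.

\begin{proposition}
\label{pro:represent}
If \(\cQ\) has closed gluing, then there is a natural isomorphism \(\cQ[P]\cong[P,\real{\cQ}]\) for polyhedra~\(P\).
\end{proposition}

\begin{proof}
An element of \(\cQ(P)\) defines a map from the singular complex of~\(P\) to~\(\real{\cQ}\). This gives a natural homomorphism \(\cQ[P]\to[P,\real{\cQ}]\).

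Let \(P=P_1\cup P_2\) be a union of subpolyhedra with intersection~\(P_0\). Consider triples of finitely generated subalgebras \(A_i\subseteq C(P_i)\) such that restriction maps \(A_1\) and~\(A_2\) onto~\(A_0\). By the Tietze Extension Theorem, any triple of finitely generated subalgebras is contained in one of these. The fibre products \(A=A_1\times_{A_0}A_2\) are finitely generated and are cofinal among the finitely generated subalgebras of \(C(P)\). The variety \(\Spec A\) is the union of the closed subvarieties \(\Spec A_1\) and \(\Spec A_2\), which meet in \(\Spec A_0\). Closed gluing and passage to the filtered colimit yield
\[
\cQ(P)=\cQ(P_1)\times_{\cQ(P_0)}\cQ(P_2).
\]

Now triangulate~\(P\) and order the vertices. Induction on the number of simplices shows that \(\cQ(P)\) is the group of simplicial maps \(P\to\real{\cQ}\). The same holds for \(P\times[0,1]\). This proves the assertion because \(\real{\cQ}\) is a Kan complex.
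\end{proof}

\subsection{Special families}
\label{sec:special}

An element of \(\cF^m_0\) is a family of zero-cycles on~\(\A^m\). Its support need not be proper over the base, so that points may escape to infinity.

\begin{definition}
\label{def:special}
A family in~\(\cF^n\) is \emph{special} if it has the form \(\sum_{k=0}^n c_k\boxtimes1_{\A^k}\) with \(c_k\) in~\(\cF^{n-k}_0\).
\end{definition}

\begin{theorem}
\label{the:special}
The realisation of \(\cF^m_0\) is an Eilenberg--Mac\,Lane space \(K(\Z,2m)\), and the map
\begin{equation}
\label{eq:special}
\bigoplus_{k=0}^n\cF^{n-k}_0\to\cF^n,\qquad(c_k)\mapsto\sum_{k=0}^n c_k\boxtimes1_{\A^k},
\end{equation}
is an equivalence. Any family of constructible functions over a polyhedron is homotopic to a special one.
\end{theorem}

\begin{proof}
Let \(\PP^{n-1}\subseteq\PP^n\) be the hyperplane at infinity and put
\[
\cZ^n_k\defeq\cZ_k(\PP^n)/\cZ_k(\PP^{n-1}).
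\]
The Dold--Thom Theorem~\cite{DT} gives \(\pi_*\real{\cZ^m_0}\cong\HH_*(\PP^m,\PP^{m-1})\). So \(\real{\cZ^m_0}\) is a \(K(\Z,2m)\). Lawson's suspension theorem \cite{La,Fr} states that forming cones is a weak equivalence \(\real{\cZ_k(\PP^n)}\to\real{\cZ_{k+1}(\PP^{n+1})}\). We take the vertex of the cone at infinity. Then cycles at infinity go to cycles at infinity, and on the affine part the map is \(V\mapsto V\times\A^1\). By the Five Lemma, the \(k\)-fold cone is an equivalence
\begin{equation}
\label{eq:Lawson}
\cZ^{n-k}_0\to\cZ^n_k.
\end{equation}

Let \(\cG^n_k(Y)\) be the group of all maps from the set~\(Y\) to the group of \(k\)-cycles on~\(\A^n\). Taking leading cycles identifies \(\cF^n_k/\cF^n_{k-1}\) with a subpresheaf \(\cA\subseteq\cG^n_k\). Restriction to~\(\A^n\) maps \(\cZ^n_k\) onto a subpresheaf \(\cB\subseteq\cG^n_k\). We claim that both maps
\begin{equation}
\label{eq:zigzag}
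\cF^n_k/\cF^n_{k-1}\longrightarrow\cA+\cB\longleftarrow\cZ^n_k
\end{equation}
have locally zero kernel and cokernel. There are three things to check. In each case we may assume that~\(Y\) is irreducible, and we may pass to an alteration of~\(Y\).

First let \(\alpha\in\cF^n_k(Y)\). For general~\(y\), the cycle \([\alpha_y]_k\) is the affine part of the fibre of a horizontal cycle. After an alteration, this horizontal cycle is given by two morphisms \(c^\pm\) to \(\Chow_k(\PP^n)\). By Lemma~\ref{lem:specialise}, \(\alpha\) and \(c^+-c^-\) have the same image in~\(\cG^n_k\). Thus sections of~\(\cA\) lie locally in~\(\cB\).

Secondly, let \(c^\pm\colon Y\to\Chow_k(\PP^n)\) be morphisms and let \(\sum m_i[S_i]\) be the horizontal cycle of \(c^+-c^-\). Apply Lemma~\ref{lem:extend} to the restriction of \(\sum m_i1_{S_i}\) to \(Y\times\A^n\). By Lemma~\ref{lem:specialise}, the resulting family lies in \(\cF^n_k(Y')\) and has the same image in~\(\cG^n_k\) as \(c^+-c^-\). Thus sections of~\(\cB\) lie locally in~\(\cA\).

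Thirdly, suppose that \(c^+-c^-\) maps to zero in \(\cG^n_k(Y)\). Then its horizontal cycle lies in \(Y\times\PP^{n-1}\). After an alteration, it is given by morphisms \(b^\pm\) to \(\Chow_k(\PP^{n-1})\). The equation \(c^++b^-=c^-+b^+\) holds on a dense open subset and hence everywhere. So \(c^+-c^-\) vanishes locally in~\(\cZ^n_k\). This proves the claim.

By Lemma~\ref{lem:descent}, the maps in~\eqref{eq:zigzag} are equivalences. For \(k=0\), this gives the first assertion. The product with~\(\A^k\) maps the diagram~\eqref{eq:zigzag} for \((n-k,0)\) to the one for \((n,k)\), and on the right it is~\eqref{eq:Lawson}. Hence Thom modification is an equivalence \(\cF^{n-k}_0\to\cF^n_k/\cF^n_{k-1}\). Induction on~\(k\) and the Five Lemma show that \(\bigoplus_{j\le k}\cF^{n-j}_0\to\cF^n_k\) is an equivalence. For \(k=n\), this is~\eqref{eq:special}. The last assertion now follows from Proposition~\ref{pro:represent}.
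\end{proof}

\section{Duality}
\label{sec:duality}

If \(X\) is closed in \(W=Y\times\A^n\), then \ref{H1} and~\ref{H2} provide a duality isomorphism
\begin{equation}
\label{eq:duality}
\HH(X\to Y)\cong\HH^*_X(W).
\end{equation}
In this section we reduce to this situation and embed the right hand side into the ordinary cohomology of an affine scheme. We need constructions that can also be applied to cycles, so that every Grothendieck transformation has to respect them.

\subsection{Reduction to affine schemes}
\label{sec:affine}

Let \(\BB\) be \(\KK\) or~\(\FF\), and use rational coefficients for~\(\HH\) in the first case. Let \(\gamma,\gamma'\colon\BB\to\HH\) be normalised Grothendieck transformations. Their difference \(\delta\defeq\gamma-\gamma'\) is additive and commutes with push-forward and pull-back. The first lemma is the known argument for smooth targets \cite{Yo,BSY}.

\begin{lemma}
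\label{lem:smooth}
If \(Y\) is smooth, then \(\delta\) vanishes on \(\BB(X\to Y)\). If~\(g\) is a base change of a smooth morphism between smooth varieties, then
\[
\gamma(\theta_g)=\gamma'(\theta_g)=\omega_g\bullet[g]
\]
for a cohomology class~\(\omega_g\) with constant term~\(1\). We have \(\omega_g=1\) for the projection \(Y\times\A^n\to Y\).
\end{lemma}

\begin{proof}
By resolution of singularities and Noetherian induction, \(\BB(X\to\pt)\) is generated by the classes \(h_*\theta_M\) with \(M\) smooth and \(h\colon M\to X\) proper. So \(\delta\) vanishes on it. Write \(\gamma(\theta_M)=\omega_M\bullet[M]\). The class~\(\omega_M\) has constant term~\(1\) and hence is invertible. For smooth~\(Y\) and \(a\in\BB(X\to Y)\), we get
\[
\delta(a)\bullet\omega_Y\bullet[Y]=\delta(a\bullet\theta_Y)=0.
\]
Thus \(\delta(a)=0\) by~\ref{H2}. If \(g\colon N\to M\) is a smooth morphism between smooth varieties, then \(\theta_g\bullet\theta_M=\theta_N\) implies the formula for \(\gamma(\theta_g)\) with \(\omega_g=\omega_N\cdot g^*(\omega_M)^{-1}\). The general case follows by base change. Finally, \(\omega_{\A^n}=1\).
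\end{proof}

\begin{lemma}
\label{lem:affine}
If \(\delta\) vanishes on \(\BB(X\to Y)\) whenever \(X\) and~\(Y\) are affine, then \(\delta=0\).
\end{lemma}

\begin{proof}
Let \(a\in\BB(X\to Y)\). A Jouanolou bundle \(\tilde Y\to Y\) is flat, so we may pull back~\(a\) along it. This is injective on~\(\HH\) by~\ref{H3}. Hence we may assume that~\(Y\) is affine. Let \(g\colon\tilde X\to X\) be a Jouanolou bundle. The hypothesis applies to the Thom modification of~\(a\) along~\(g\). Lemma~\ref{lem:smooth} yields
\[
0=\delta(\theta_g\bullet a)=\omega_g\bullet[g]\bullet\delta(a).
\]
So \(\delta(a)=0\) by~\ref{H3}.
\end{proof}

Any morphism of affine schemes factors through a closed embedding into some \(Y\times\A^n\). Thus~\eqref{eq:duality} is available from now on.

\subsection{Removing supports}
\label{sec:double}

Let \(W\) be an affine scheme and let \(X\subseteq W\) be the closed subscheme defined by \(f_1,\dotsc,f_r\). We imitate the difference construction of topological K-theory~\cite{ABS}, which glues two copies of~\(W\) along \(W\setminus X\). To stay among affine schemes, we first multiply by~\(\A^r\), as in~\cite{Jo}. Put
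\[
W_1\defeq W\times\A^r,\qquad X_1\defeq X\times\A^r,\qquad
q(w,a)\defeq1-\sum_{i=1}^r a_if_i(w).
\]
The closed subscheme \(V\defeq\{q=0\}\) of~\(W_1\) is an affine bundle over \(W\setminus X\).

\begin{definition}
\label{def:double}
The \emph{double} of \((W,X)\) is the affine scheme
\[
D\defeq\{(w,a,t)\in W_1\times\A^1\mid t(t-1)q(w,a)=0\}.
\]
We identify \(W_1\) with \(W_1\times\{1\}\subseteq D\). Thus \(X_1\) becomes a closed subscheme of~\(D\).
\end{definition}

As a space, \(D\) is the union of \(W_1\times\{0,1\}\) and the cylinder \(V\times\A^1\). On the open set where \(q\neq0\), it agrees with \(W_1\times\{0,1\}\) as a scheme.

\begin{lemma}
\label{lem:double}
Restriction and pull-back give isomorphisms
\[
\HH^*_{X_1}(D)\xrightarrow{\cong}\HH^*_{X_1}(W_1)\xleftarrow{\cong}\HH^*_X(W).
\]
The map \(\HH^*_{X_1}(D)\to\HH^*(D)\) is injective.
\end{lemma}

\begin{proof}
The first isomorphism is excision, since \(W_1\) is a neighbourhood of~\(X_1\) in~\(D\). The second one is homotopy invariance.

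Let \(D_0\defeq(W_1\times\{0\})\cup(V\times\A^1)\). This closed subset is disjoint from~\(X_1\). We have \(D=D_0\cup W_1\) and \(D_0\cap W_1=V\). Since \(D\) has a triangulation compatible with these subvarieties, \(\HH^*(D,D_0)\cong\HH^*(W_1,V)\). The inclusion \(V\to W_1\setminus X_1\) is a homotopy equivalence because both spaces are affine bundles over \(W\setminus X\). Hence \(\HH^*_{X_1}(D)\to\HH^*(D,D_0)\) is an isomorphism.

The space~\(D_0\) deformation retracts onto \(W_1\times\{0\}\), which is a retract of~\(D\). Therefore \(\HH^*(D)\to\HH^*(D_0)\) is surjective, and \(\HH^*(D,D_0)\to\HH^*(D)\) is injective.
\end{proof}

\subsection{Duality for constructible functions}
\label{sec:duality_F}

The isomorphism~\eqref{eq:K_duality} lifts~\eqref{eq:duality} to perfect complexes. It has no direct analogue for~\(\FF\). Indeed, \(\FF(X\to W)=0\) if \(X\subseteq W\) is closed and nowhere dense. We use instead the map \((v,x)\mapsto v+x\), which parametrises a neighbourhood of the diagonal and also underlies the duality in \cite[\S3.3]{EM}. It turns a function on~\(\A^n\) into the family of its translates. The rescaling that follows is familiar from scanning maps for configuration spaces~\cite{McD}.

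Let \(\gamma\colon\FF\to\HH\) be normalised. For \(\alpha\in\cF^n(Y)\), define
\[
u(\alpha)\in\HH^*(Y)\cong\HH^*(Y\times\A^n)
\qquad\text{by}\qquad
\gamma(\alpha)=u(\alpha)\bullet[Y\times\A^n\to Y].
\]
The map~\(u\) is additive and natural in~\(Y\). Since~\(\gamma\) preserves pull-backs and products, \ref{H2} and Lemma~\ref{lem:smooth} give
\begin{equation}
\label{eq:u_product}
u(\alpha\boxtimes\beta)=u(\alpha)\,u(\beta),\qquad u(1_{\A^k})=1.
\end{equation}
Define \(u'\) in the same way for a second normalised transformation~\(\gamma'\).

\begin{proposition}
\label{pro:duality}
If \(u=u'\) on \(\cF^n(T)\) for all~\(n\) and all affine varieties~\(T\), then \(\gamma=\gamma'\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:affine}, it suffices to consider \(\alpha\in\FF(X\to Y)\) with \(Y\) affine and \(X\) closed in \(W=Y\times\A^n\). Let \(\xi\in\HH^*_X(W)\) correspond to \(\delta(\alpha)\) under~\eqref{eq:duality}. Let~\(D\) be the double of \((W,X)\) with its reduced structure. We write its points as \((y,v,a,t)\) with \((y,v)\in W\). Put
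\[
S\defeq\{(y,v,a,t;x)\in D\times\A^n\mid t\neq0\text{ and }(y,v+tx)\in X\}.
\]

This set is closed in \(D\times\A^n\). To see this, let \(D_+\subseteq D\) be defined by \((t-1)q=0\). It contains all points of~\(D\) with \(t\neq0\). At a point of~\(D_+\) with \(t=0\), we have \(q=0\) and hence \((y,v)\notin X\). So \(S\) is the subset of \(D_+\times\A^n\) defined by the closed condition \((y,v+tx)\in X\).

The variety~\(S\) lies over the open subset \(D'\defeq\{t\neq0\}\) of~\(D\). The substitution \(x\mapsto v+tx\) identifies it with \(X\times_YD'\). Hence~\(\alpha\) pulls back to
\[
\hat\alpha\in\FF(S\to D')=\FF(S\to D),\qquad
\hat\alpha(y,v,a,t;x)=\alpha(y,v+tx),
\]
where we use Remark~\ref{rem:local}. Let \(\hat\xi\in\HH^*_S(D\times\A^n)\) correspond to \(\delta(\hat\alpha)\in\HH(S\to D)\). The zero section \(D\times\{0\}\) meets~\(S\) in~\(X_1\). So \(\hat\xi\) restricts to a class \(\eta\in\HH^*_{X_1}(D)\).

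We compute the restriction of~\(\eta\) to~\(W_1\). Over~\(W_1\), the function~\(\hat\alpha\) is the pull-back of~\(\alpha\) along \(W_1\to Y\), placed in \(W_1\times\A^n\) by a translation. Translations preserve the orientation of \(W_1\times\A^n\to W_1\), and \(\delta\) commutes with pull-back. Therefore the restriction of~\(\hat\xi\) to \(W_1\times\A^n\) is the pull-back of~\(\xi\) along \((y,v,a;x)\mapsto(y,v+x)\). Setting \(x=0\), we see that \(\eta\) corresponds to~\(\xi\) under the isomorphisms of Lemma~\ref{lem:double}.

Finally, push~\(\hat\alpha\) forward along the closed embedding \(S\to D\times\A^n\). This gives \(\beta\in\cF^n(D)\). Since \(\delta\) commutes with push-forward, the image of~\(\eta\) in \(\HH^*(D)\) is \(u(\beta)-u'(\beta)=0\). Lemma~\ref{lem:double} yields \(\eta=0\) and hence \(\xi=0\).
\end{proof}

\section{Comparison of Grothendieck transformations}
\label{sec:comparison}

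We now prove the two uniqueness theorems. After \S\ref{sec:duality}, what remains in each case is a question about characteristic classes in ordinary cohomology.

\subsection{The Riemann--Roch transformation}
\label{sec:RR}

\begin{theorem}
\label{the:RR}
The Riemann--Roch transformation of Fulton and MacPherson is the only normalised Grothendieck transformation \(\KK\to\HH\otimes\Q\) on the category of quasi-projective schemes over~\(\CC\).
\end{theorem}

\begin{proof}
Existence is proved in \cite[Part~II]{FM}. Let~\(\delta\) be the difference of two normalised transformations. If~\(T\) is affine, then any vector bundle on~\(T\) is pulled back from a disjoint union of Grassmannians. A fibre square whose vertical maps are identities is Tor-independent. So Lemma~\ref{lem:smooth} shows that \(\delta\) vanishes on \(\KK(T\to T)\).

By Lemma~\ref{lem:affine}, it suffices to treat \(a\in\KK(X\to Y)\) with \(Y\) affine and \(X\) closed in \(W=Y\times\A^n\). Let \(g\colon W\to Y\) be the projection. By~\eqref{eq:K_duality}, we have \(a=b\bullet\theta_g\) with \(b\in\KK(X\to W)\). Lemma~\ref{lem:smooth} gives \(\delta(a)=\delta(b)\bullet[g]\). Thus we must show that \(\delta(b)\in\HH^*_X(W)\) vanishes.

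Let \(D\) be the double of \((W,X)\) and let \(\pi\colon D\to W\) be the projection. The scheme \(\pi^{-1}(X)\) is the disjoint union of \(X_1\) and a second copy of it at \(t=0\). The map~\(\pi\) is smooth on the neighbourhood \(\{q\neq0\}\) of \(\pi^{-1}(X)\). Hence \(\pi\) is Tor-independent of \(X\to W\), and \(\pi^*b\) is defined. It is the sum of the push-forwards of classes on the two copies. Let \(b_1\in\KK(X_1\to D)\) be the class on~\(X_1\).

Since~\(\delta\) commutes with pull-back and push-forward, \(\delta(b_1)\) is the component of \(\pi^*\delta(b)\) in \(\HH^*_{X_1}(D)\). So it corresponds to \(\delta(b)\) under the isomorphisms of Lemma~\ref{lem:double}. Its image in \(\HH^*(D)\) is the value of~\(\delta\) on the push-forward of~\(b_1\) to \(\KK(D\to D)\). This is zero because~\(D\) is affine. Lemma~\ref{lem:double} now gives \(\delta(b)=0\).
\end{proof}

\subsection{Chern classes}
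\label{sec:Chern}

For constructible functions, Theorem~\ref{the:special} puts Eilenberg--Mac\,Lane spaces in the place of Grassmannians. Their integral cohomology contains torsion, which we control by multiplicativity. All cohomology groups in this subsection have integer coefficients unless we indicate otherwise.

We need two classical facts about the Eilenberg--Mac\,Lane spectrum \(H\Z\). First, \(\HH^j(H\Z)\) is a finite direct sum of groups of prime order for \(j>0\) (see~\cite{Koc}). Secondly, let \(I\subseteq\HH_*(H\Z;\Fp)\) be the ideal generated by the elements of positive degree in the image of \(\tilde\HH_{*+2}(K(\Z,2);\Fp)\). Then each homogeneous element of positive degree is nilpotent modulo~\(I\). This follows from Milnor's description of the dual Steenrod algebra~\cite{Mi}. For odd~\(p\), the ideal~\(I\) is generated by the classes~\(\xi_i\), and the quotient is an exterior algebra. For \(p=2\), it is generated by the classes~\(\xi_i^2\) and contains the square of each element of positive degree.

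\begin{lemma}
\label{lem:operations}
Let \(\Phi_m\colon\HH^{2m}(P)\to\HH^*(P)\) for \(m\ge1\) be additive maps that are natural in the polyhedron~\(P\). Assume that \(\Phi_m(x)-x\) only has components of degree greater than~\(2m\), and that
\[
\Phi_{m+m'}(xx')=\Phi_m(x)\,\Phi_{m'}(x').
\]
Then \(\Phi_m(x)=x\) for all \(m\) and~\(x\).
\end{lemma}

\begin{proof}
The spaces \(K(\Z,2m)\) have models with finite skeleta. So the component of~\(\Phi_m\) that raises degrees by~\(j\) is given by a class \(\Phi^j_m\in\HH^{2m+j}(K(\Z,2m))\). In particular, \(\Phi_1\) is given by a power series \(\varphi\in\Z[[x]]\). Additivity means \(\varphi(x+y)=\varphi(x)+\varphi(y)\), so that \(\Phi_1(x)=x\).

If \(s\) generates \(\HH^2(S^2)\), it follows that \(\Phi_{m+1}(x\times s)=\Phi_m(x)\times s\). Hence, for fixed~\(j\), the classes \(\Phi^j_m\) come from a stable operation \(\Phi^j\in\HH^j(H\Z)\).

Fix a prime~\(p\). For \(z\in\HH_j(H\Z;\Fp)\), put \(\lambda(z)\defeq\langle\Phi^j,z\rangle\in\Fp\). The product in \(\HH_*(H\Z;\Fp)\) is induced by the cup product. So the multiplicativity of~\(\Phi\) gives \(\lambda(zz')=\pm\lambda(z)\lambda(z')\) for homogeneous \(z\) and~\(z'\). Since \(\Phi_1^j=0\) for \(j>0\), the map~\(\lambda\) vanishes on the generators of~\(I\) and hence on all its homogeneous elements. If \(z\) has positive degree, then \(z^N\in I\) for some~\(N\). Thus \(\lambda(z)^N=0\), that is, \(\lambda(z)=0\).

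As a result, \(\Phi^j\) reduces to zero modulo every prime if \(j>0\). It is therefore divisible by every prime in \(\HH^j(H\Z)\). In a direct sum of groups of prime order, this forces \(\Phi^j=0\).
\end{proof}

\begin{theorem}
\label{the:Chern}
Any two normalised Grothendieck transformations from~\(\FF\) to integral bivariant homology on the category of quasi-projective complex varieties are equal.
\end{theorem}

\begin{proof}
Let \(\gamma\) and~\(\gamma'\) be normalised. By Proposition~\ref{pro:duality}, it suffices to prove \(u=u'\). If an element of \(\cF^n(P)\) is represented by \(\varphi\colon P\to Y\) and \(\alpha\in\cF^n(Y)\), we assign to it the class \(\varphi^*u(\alpha)\). This is well-defined and homotopy invariant. We get natural homomorphisms
\[
u,u'\colon\cF^n[P]\to\HH^*(P)
\]
that satisfy~\eqref{eq:u_product}. It is enough to compare these, because \(\varphi\) may be taken to be a homotopy equivalence. By Theorem~\ref{the:special}, we need only consider special families. Equation~\eqref{eq:u_product} gives
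\begin{equation}
\label{eq:u_special}
u\Bigl(\sum c_k\boxtimes1_{\A^k}\Bigr)=\sum u(c_k),
\end{equation}
and likewise for~\(u'\). So it remains to compare \(u\) and~\(u'\) on \(\cF^m_0[P]\). For \(m=0\), this group consists of the locally constant functions, and \(u(1)=u'(1)=1\). Let \(m\ge1\).

We first evaluate~\(u\) on one family. Let \(\Gamma\subseteq\PP^1\times\A^1\) be the graph of the inclusion \(\A^1\to\PP^1\). It is closed, and its projection~\(j\) to~\(\PP^1\) is an open embedding. Hence \(\zeta\defeq1_\Gamma\) is the push-forward of~\(\theta_j\) and belongs to \(\cF^1_0(\PP^1)\). Lemma~\ref{lem:smooth} gives \(\gamma(\theta_j)=[j]\) because \(\Gamma\) is contractible. Thus \(u(\zeta)\) is Poincar\'e dual to~\(\Gamma\). Since \(\Gamma\) meets \(\PP^1\times\{0\}\) transversally in one point, \(u(\zeta)\) is the positive generator of \(\HH^2(\PP^1)\). Take the exterior product of \(m\) copies of~\(\zeta\) over \((\PP^1)^m\) and pull it back to a Jouanolou bundle. This yields a class \(\zeta_m\in\cF^m_0[(S^2)^m]\) such that \(u(\zeta_m)=u'(\zeta_m)\) generates \(\HH^{2m}\bigl((S^2)^m\bigr)\).

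Theorem~\ref{the:special} and Proposition~\ref{pro:represent} provide a natural isomorphism
\[
\iota_m\colon\cF^m_0[P]\xrightarrow{\cong}\HH^{2m}(P).
\]
So \(\Phi_m\defeq u\circ\iota_m^{-1}\) is an additive cohomology operation. Its components of degree less than~\(2m\) vanish, because \(K(\Z,2m)\) is \((2m-1)\)-connected and \(\Phi_m(0)=0\). Its component of degree~\(2m\) is multiplication by an integer. Evaluation on~\(\zeta_m\) shows that this integer is \(\pm1\), and that it is the same for \(u\) and~\(u'\). We choose the sign of~\(\iota_m\) so that it is~\(1\).

Now \(\iota_m(c)\) is the component of lowest degree of~\(u(c)\). Therefore \eqref{eq:u_product} implies \(\iota_{m+m'}(c\boxtimes c')=\iota_m(c)\,\iota_{m'}(c')\), and then \(\Phi_{m+m'}(xx')=\Phi_m(x)\Phi_{m'}(x')\). Lemma~\ref{lem:operations} shows that \(u=\iota_m\) on \(\cF^m_0[P]\). The same argument gives \(u'=\iota_m\).
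\end{proof}

\begin{remark}
\label{rem:formula}
The proof also describes the transformation. Given \(\alpha\in\cF^n(Y)\), deform it to a special family over a polyhedron homotopy equivalent to~\(Y\). By~\eqref{eq:u_special}, the component of \(u(\alpha)\) in degree \(2(n-k)\) is \(\iota_{n-k}(c_k)\), and there are no other components. The proofs of Proposition~\ref{pro:duality} and Lemma~\ref{lem:affine} recover~\(\gamma\) from these classes.
\end{remark}

\section{Outlook and concluding remarks}
\label{sec:outlook}

We have shown that the bivariant Todd and Chern classes are determined by the corresponding classes of smooth varieties, whatever the singularities of the target. The proof of Theorem~\ref{the:RR} only uses formal properties of the target theory. It should apply with little change to other complex oriented theories, and in particular to the transformation from algebraic to topological bivariant K-theory in~\cite{FM}.

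We do not expect the short argument for perfect complexes to carry over to constructible functions. By Theorem~\ref{the:special}, every integral cohomology class of even degree on a polyhedron comes from a family of zero-cycles over some affine variety. This includes classes on which \(\mathrm{Sq}^3\) is non-zero, whereas this operation kills algebraic classes on smooth varieties~\cite{AH}. So singular parameter spaces seem unavoidable with integer coefficients.

Brasselet's construction~\cite{Br} assumes that the morphisms are cellular. We have not checked that the auxiliary morphisms in our proof are cellular. Hence we make no claim about transformations that are only defined on that class of morphisms. On the other hand, the classes~\(\iota_m\) in Remark~\ref{rem:formula} exist without any such hypothesis. This suggests a construction of~\eqref{eq:Chern} for all morphisms of quasi-projective varieties. The main task would be to prove compatibility with products over a singular intermediate variety.

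Finally, our arguments rely on Jouanolou bundles and on the projectivity of Chow varieties. They say nothing about complex analytic spaces that are not algebraic, where the uniqueness question may be asked as well.

\end{document}
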